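\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Lip}{\mathcal L}

\title[The five gradients inequality beyond Wasserstein distances]{The five
gradients inequality beyond Wasserstein distances, with sharp forms for
entropic and Hellinger--Kantorovich transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the five gradients inequality, for all convex integrands, for every
invariant mass-conserving transport functional on a Lie group whose conjugate
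is submodular. For the Kantorovich problem with an arbitrary invariant cost,
the gradient of the integrand can be replaced by any continuous monotone vector
field, and monotonicity is necessary. We then decide two inequalities
conjectured by Di Marino, Murro, and Radici for entropic and
Hellinger--Kantorovich transport. Both are false as stated, and we find their
correct forms. The entropic inequality holds for the Schr\"odinger potentials,
with a sharp remainder given by the larger of the two Fisher informations. The
Hellinger--Kantorovich inequality holds exactly for integrands that are
homogeneous of degree two, while a weighted version holds for all monotone
fields. Total variation estimates follow in every norm.
\end{abstract}

\maketitle

\section{Introduction}

Regularity estimates in optimal transport often rest on one sign condition.
Let $\mu,\nu$ be probability densities on $\R^d$, let $\varphi,\psi$ be their
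Kantorovich potentials for the quadratic cost, and let $G$ be a radial convex
function. De Philippis, M\'esz\'aros, Santambrogio, and Velichkov \cite{DMSV}
proved the \emph{five gradients inequality}
\begin{equation}\label{eq:five}
\int\nabla G(\nabla\varphi)\cdot\nabla\mu
+\int\nabla G(\nabla\psi)\cdot\nabla\nu\ge0 .
\end{equation}
Its use is easy to see. If $\mu$ minimizes the transport cost to $\nu$ plus a
convex internal energy, then $\mu$ is a decreasing function of $\varphi$. With
$G(z)=|z|$, inequality \eqref{eq:five} then says that the total variation of
$\mu$ is at most that of $\nu$.

Caillet \cite{Caillet} extended \eqref{eq:five} to strictly convex radial
costs. Di Marino, Murro, and Radici \cite{DMR} extended it to compact manifolds
and to invariant Lipschitz costs on Lie groups. On groups, their integrand must
be a superposition of even convex functions of one linear form. They raise
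three questions that concern us here. The first is whether $\nabla G$ can be
replaced by a general monotone map \cite[Remark 1.2]{DMR}. The other two are
inequalities that they expect to hold \cite[Section 1.3]{DMR}. For entropic
transport with parameter $\varepsilon$ and a $\lambda$-convex $G$, they expect
\begin{equation}\label{eq:conj}
\int\nabla G(\nabla\varphi)\cdot\nabla\mu
+\int\nabla G(\nabla\psi)\cdot\nabla\nu
\ge\lambda\varepsilon\,\bigl(I(\mu)+I(\nu)\bigr),
\qquad I(\mu)=\int\frac{|\nabla\mu|^2}{\mu}.
\end{equation}
For the Hellinger--Kantorovich distance, they expect \eqref{eq:five} for every
convex $G$.

The existing proofs do not reach these questions. Those of \cite{DMSV,Caillet}
compare the Hessians of the two potentials along an optimal map, and a general
transport functional offers neither Hessians nor a map. The proof on groups in
\cite{DMR} compares a potential with one translate at a time, so it sees one
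direction at a time. We compare many translates at once. The hypothesis that
permits this is submodularity of the conjugate functional, which Galichon,
Hsieh, and Sylvestre \cite{GHS} call dual submodularity.

We obtain three groups of results.
\begin{itemize}
\item Inequality \eqref{eq:five} holds for every convex $G\in C^1$ and every
invariant, mass-conserving functional with a submodular conjugate
(Theorem~\ref{thm:general}). For the Kantorovich problem it holds for all
continuous monotone fields, and for no other continuous fields
(Theorem~\ref{thm:monotone}). This answers the first question on Lie groups.

\item Inequality \eqref{eq:conj} is false. It becomes true, with an optimal
constant, once the potentials are normalized against Lebesgue measure and the
sum of the Fisher informations is replaced by their maximum
(Theorem~\ref{thm:entropic}).

\item The Hellinger--Kantorovich inequality is false in general. We determine
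the even integrands for which it holds (Theorem~\ref{thm:classification}) and
prove a weighted version for all monotone fields (Theorem~\ref{thm:weighted}).
\end{itemize}

Section~\ref{sec:theory} states the general results and gives examples.
Section~\ref{sec:applications} treats the two conjectures and the total
variation estimates. The proofs are in Appendices~\ref{app:theory}
and~\ref{app:applications}.

\section{The five gradients inequality for submodular conjugates}
\label{sec:theory}

\subsection{Definitions and main results}

\subsubsection{Setting}

Let $\GG$ be a connected Lie group with left Haar measure $dx$. Fix
$e_1,\dots,e_k$ in its Lie algebra, and write $e^a=\exp(\sum_ja_je_j)$ for
$a\in\R^k$. The gradient is defined by
\[
a\cdot\nabla f(x)=\frac{d}{dt}\Big|_{t=0}f(e^{ta}x).
\]
Its components are right-invariant, divergence-free vector fields. They need
not generate the Lie algebra. The basic cases are $\R^d$ and the flat torus
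with the usual gradient.

We write $W^{1,p}$ for the functions in $L^p$ whose distributional gradient is
in $L^p$, and we put $\Lip=C_b\cap W^{1,\infty}$. A map $A:\R^k\to\R^k$ is
\emph{$\lambda$-monotone} if
\[
(A(z)-A(z'))\cdot(z-z')\ge\lambda|z-z'|^2\qquad\text{for all }z,z',
\]
and \emph{monotone} if this holds with $\lambda=0$. Given densities $\mu,\nu$
and vector fields $p,q$, set
\[
\F_A(p,q)=\int A(p)\cdot\nabla\mu-\int A(-q)\cdot\nabla\nu .
\]
For even $G$, the left side of \eqref{eq:five} is
$\F_{\nabla G}(\nabla\varphi,\nabla\psi)$.

\subsubsection{Dual functionals}

Let $\Omega$ be a disjoint union of finitely many copies of $\GG$. In a
transport problem there are two copies, and we record the potentials as
$f=(\varphi,-\psi)$ and the densities as $m=(\mu,-\nu)$.

\begin{definition}[admissible functional]
A convex functional $K:C_b(\Omega)\to\R\cup\{+\infty\}$ is \emph{admissible}
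if, for all $f,f'\in C_b(\Omega)$, $s\in\R$, and $g\in\GG$,
\[
K(f\wedge f')+K(f\vee f')\le K(f)+K(f'),\qquad
K(f+s)=K(f),\qquad K(f(g\,\cdot))=K(f).
\]
For $m\in L^1(\Omega)$, we write $m\in\partial K(f)$ if $K(f)<\infty$ and
$K(f')\ge K(f)+\int(f'-f)m$ for all $f'\in C_b(\Omega)$.
\end{definition}

The transport functional is the conjugate $K^*$, and $m\in\partial K(f)$ says
that $f$ solves the dual problem. The three conditions express submodularity,
conservation of mass, and invariance. The first two give an inequality for any
number of dual solutions.

\begin{lemma}[simultaneous truncation]\label{lem:truncation}
Let $K$ be admissible, let $m_i\in\partial K(f_i)$ for $i=1,\dots,n$, and let
$\delta>0$. Define $\theta$ pointwise by $\sum_i(f_i-\theta)^+=\delta$. Then
\[
\sum_iK(f_i\wedge\theta)\le\sum_iK(f_i)
\qquad\text{and}\qquad
\sum_i\int(f_i-\theta)^+m_i\ge0 .
\]
\end{lemma}

Applied to small translates of one solution, the lemma yields our first
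theorem.

\begin{theorem}[general five gradients inequality]\label{thm:general}
Let $K$ be admissible, let $f\in\Lip$, and let
$m\in\partial K(f)\cap W^{1,1}$. For every convex $G\in C^1(\R^k)$,
\[
\int_\Omega\nabla G(\nabla f)\cdot\nabla m\ge0 .
\]
For $f=(\varphi,-\psi)$ and $m=(\mu,-\nu)$, this reads
$\F_{\nabla G}(\nabla\varphi,\nabla\psi)\ge0$.
\end{theorem}

\subsubsection{Monotone fields}

For the Kantorovich problem the field need not be a gradient. Let
$h:\GG\to\R\cup\{+\infty\}$ be any function. We call $\varphi,\psi\in\Lip$
\emph{Kantorovich potentials} for $(\mu,\nu)$ if
\begin{equation}\label{eq:constraint}
\varphi(x)+\psi(y)\le h(y^{-1}x)\qquad\text{for all }x,y,
\end{equation}
and equality holds almost everywhere for some nonnegative measure $\gamma$
with marginals $\mu$ and $\nu$.

\begin{theorem}[characterization of the fields]\label{thm:monotone}
Let $A:\R^k\to\R^k$ be continuous.
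\begin{enumerate}
\item Suppose that $A$ is monotone. Let $\mu,\nu\in W^{1,2}$ be nonnegative and
compactly supported, with Kantorovich potentials $\varphi,\psi$. Then
$\F_A(\nabla\varphi,\nabla\psi)\ge0$. If $\GG$ is abelian, $W^{1,2}$ can be
replaced by $W^{1,1}$.
\item Conversely, let $\GG=\R^k$ and $h(z)=|z|^2/2$. If
$\F_A(\nabla\varphi,\nabla\psi)\ge0$ for all smooth compactly supported
probability densities and their potentials, then $A$ is monotone.
\end{enumerate}
\end{theorem}

\subsection{Examples}

In each example $K$ is a function of $(\varphi,\chi)=(\varphi,-\psi)$.
Convexity and the two invariances are immediate.

\subsubsection{Kantorovich transport}
Let $K=0$ if $\varphi(x)-\chi(y)\le h(y^{-1}x)$ for all $x,y$, and $K=+\infty$
otherwise. These constraints are preserved by minima and maxima, so $K$ is
admissible. Theorem~\ref{thm:general} thus applies to any invariant cost and
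any optimal potentials in $\Lip$, with no condition on the supports.

\subsubsection{Regularized transport}
Let $\GG$ be compact, let $h$ be continuous, and let $F:\R\to[0,\infty)$ be
convex. Put
\[
K(\varphi,\chi)=\iint F\bigl(\varphi(x)-\chi(y)-h(y^{-1}x)\bigr)\,dx\,dy .
\]
A convex function of a difference is submodular, so $K$ is admissible. The
choices $F(s)=\varepsilon e^{s/\varepsilon}$, $F(s)=(s^+)^2/(2\varepsilon)$,
and $F(s)=Cs^+$ give entropic, quadratically regularized, and
capacity-constrained transport.

\subsubsection{Dynamic transport}
On the torus, let $F:\R\times\R^d\to[0,\infty]$ be convex and lower
semicontinuous, and put
\[
K(\varphi,\chi)=\inf\Bigl\{\int_0^1\!\!\int F(\partial_t\Phi,\nabla\Phi):
\Phi\text{ Lipschitz},\ \Phi_0=\chi,\ \Phi_1=\varphi\Bigr\}.
\]
Replacing two competitors by their minimum and maximum preserves the sum of
their integrals. Hence $K$ is admissible. The choice
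$F(s,z)=\sup_{\rho\in[0,1]}\{\rho s+M(\rho)|z|^2/2\}$ gives the dual problem
for the distance of \cite{DNS} with a concave mobility $M\ge0$ on $[0,1]$.

\subsection{Links with existing concepts}

In finite dimension, convex submodular functions that are invariant under
constants belong to the class of L-convex functions \cite{Murota}. In $L^2$
they are nonlinear Dirichlet forms \cite{CG}, and the case $n=2$ of
Lemma~\ref{lem:truncation} is a contraction property familiar from that theory.
As $\delta\downarrow0$, the lemma evaluates each $m_i$ on the set where $f_i$
is the largest potential, in the manner of the gross-substitutes condition
\cite{KC}.

Submodularity of the conjugate is characterized by an exchange property in
\cite{GHS}. L\'eger and Sylvestre \cite{LS} use it to prove comparison
principles for transport problems, extending the $L^1$ contraction of Jacobs,
Kim, and Tong \cite{JKT}. Such a contraction, applied to translates, controls
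each $\int|a\cdot\nabla\mu|$ separately. Taking $n$ large is what gives access
to all convex integrands.

\section{Entropic and Hellinger--Kantorovich transport}\label{sec:applications}

Throughout this section $\GG=\R^d$.

\subsection{Entropic transport}

Let $h$ be $L$-Lipschitz, let $\varepsilon>0$, and let $\mu,\nu\in W^{1,1}$ be
probability densities with finite Fisher information. The entropic potentials
solve
\begin{equation}\label{eq:system}
\int e^{(\varphi(x)+\psi(y)-h(x-y))/\varepsilon}\nu(y)\,dy=1,\qquad
\int e^{(\varphi(x)+\psi(y)-h(x-y))/\varepsilon}\mu(x)\,dx=1
\end{equation}
for all $x$ and all $y$, respectively. In particular, they are $L$-Lipschitz.
The \emph{Schr\"odinger potentials} $\varphi+\varepsilon\log\mu$ and
$\psi+\varepsilon\log\nu$ have gradients
\[
p=\nabla\varphi+\varepsilon\frac{\nabla\mu}{\mu},\qquad
q=\nabla\psi+\varepsilon\frac{\nabla\nu}{\nu}.
\]

Inequality \eqref{eq:conj} cannot hold for $\varphi,\psi$. For $G=|z|^2/2$ its
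left side is at most $L\sqrt{I(\mu)}+L\sqrt{I(\nu)}$, so it fails whenever both
Fisher informations exceed $L^2/\varepsilon^2$. The substantive question is
whether it holds for $p,q$.

\begin{theorem}[sharp entropic inequality]\label{thm:entropic}
Let $A$ be continuous and $\lambda$-monotone, with $\lambda\ge0$. Suppose that
$A(p)\in L^2(\mu)$ and $A(-q)\in L^2(\nu)$, as is the case when $A$ has linear
growth. Then
\begin{equation}\label{eq:entropic}
\F_A(p,q)\ge\lambda\varepsilon\max\{I(\mu),I(\nu)\}.
\end{equation}
If $A$ is also $\Lambda$-Lipschitz, then
\begin{equation}\label{eq:entropic2}
\F_A(\nabla\varphi,\nabla\psi)\ge
\lambda\varepsilon\max\{I(\mu),I(\nu)\}
-\Lambda\varepsilon\bigl(I(\mu)+I(\nu)\bigr).
\end{equation}
For $A=\mathrm{id}$ and $h(z)=|z|$, there are densities
$\mu=\nu=\mu_\varepsilon$ with $\F_A(p,q)=2d\varepsilon$ and
$I(\mu_\varepsilon)\to2d$ as $\varepsilon\downarrow0$.
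\end{theorem}

The example shows that the constant in \eqref{eq:entropic} is optimal. It also
shows that \eqref{eq:conj} fails for the Schr\"odinger potentials. For them,
the largest valid multiple of its right side is one half.

\subsection{Hellinger--Kantorovich transport}

Let $\mu,\nu\in W^{1,1}$ be nonnegative and compactly supported, with
arbitrary masses. The distance of \cite{LMS} is given by
\[
HK(\mu,\nu)^2=\sup\Bigl\{\int u\mu+\int v\nu:\ u,v<1,\
(1-u(x))(1-v(y))\ge\cos^2\bigl(|x-y|\wedge\tfrac\pi2\bigr)\Bigr\}.
\]
Put $\varphi=-\log(1-u)$ and $\psi=-\log(1-v)$. The constraint becomes
\eqref{eq:constraint} for the cost
\[
c(z)=-2\log\cos|z|\quad(|z|<\pi/2),\qquad c(z)=+\infty\quad(|z|\ge\pi/2).
\]

\begin{definition}[regular optimal pair]
The pair $(u,v)$ is a \emph{regular optimal pair} for $(\mu,\nu)$ if
$\varphi,\psi\in\Lip$ are Kantorovich potentials for
$\bigl((1-u)\mu,(1-v)\nu\bigr)$ and the cost $c$.
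\end{definition}

This is the optimality condition of \cite{LMS}, together with boundedness and
Lipschitz continuity of $\varphi,\psi$. Such a pair does attain the supremum.
Indeed, let $\gamma$ be its plan. For any competitor $(u',v')$, the
arithmetic--geometric mean inequality gives
\[
\int(1-u')\mu+\int(1-v')\nu
=\int\Bigl(\frac{1-u'(x)}{1-u(x)}+\frac{1-v'(y)}{1-v(y)}\Bigr)d\gamma
\ge2\int d\gamma,
\]
with equality at $(u,v)$.

In \cite{DMR} the dual problem is written in the variables $u,v$, and the
expected inequality in the variables $\varphi,\psi$, without a stated relation
between them. We decide both natural readings. We take $G$ even, as in
\cite[Theorem 1.4]{DMR}.

\begin{theorem}[characterization of the integrands]\label{thm:classification}
Let $G\in C^1(\R^d)$ be even and convex, with $G(0)=0$.
\begin{enumerate}
\item The inequality $\F_{\nabla G}(\nabla u,\nabla v)\ge0$ holds for all
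$\mu,\nu$ and all regular optimal pairs if and only if $G(rz)=r^2G(z)$ for all
$r>0$ and $z\in\R^d$.
\item The inequality $\F_{\nabla G}(\nabla\varphi,\nabla\psi)\ge0$ holds for
all $\mu,\nu$ and all regular optimal pairs if and only if $G=0$.
\end{enumerate}
In the remaining cases there are counterexamples with smooth densities.
\end{theorem}

Thus the conjecture fails for $G(z)=|z|^s$ whenever $s>1$ and $s\ne2$. The
correct inequality carries the factors by which the two masses are rescaled.

\begin{theorem}[weighted inequality]\label{thm:weighted}
Let $(u,v)$ be a regular optimal pair, and let $A$ be continuous and monotone
with $A(0)=0$. Then
\begin{multline}\label{eq:weighted}
\int(1-u)A(\nabla\varphi)\cdot\nabla\mu-\int(1-v)A(-\nabla\psi)\cdot\nabla\nu\\
\ge\int A(\nabla\varphi)\cdot\nabla\varphi\,(1-u)\mu
+\int A(-\nabla\psi)\cdot(-\nabla\psi)\,(1-v)\nu\ \ge0 .
\end{multline}
\end{theorem}

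\subsection{Total variation estimates}

In a proximal step for a convex internal energy, the first-order condition
makes $\mu$ a nonincreasing function of its potential. When that function is
Lipschitz, $\nabla\mu$ is a nonpositive multiple of the gradient of the
potential.

\begin{corollary}\label{cor:tv}
Let $\|\cdot\|$ be any norm, and let $\kappa\ge0$ be a measurable function.
\begin{enumerate}
\item Suppose that $\nabla\mu=-\kappa\nabla\varphi$ in
Theorem~\ref{thm:general}, or that $\nabla\mu=-\kappa p$ in
Theorem~\ref{thm:entropic}. Then $\int\|\nabla\mu\|\le\int\|\nabla\nu\|$.
\item Suppose that $\nabla\mu=-\kappa\nabla\varphi$ in
Theorem~\ref{thm:weighted}, and that $1-u\ge a>0$ $\mu$-almost everywhere. Then
$\int\|\nabla\mu\|\le a^{-2}\int\|\nabla\nu\|$.
\end{enumerate}
\end{corollary}

For the minimization of $HK(\mu,\nu)^2+\int U(\mu)$, the first-order condition
is $u=-U'(\mu)$ on $\{\mu>0\}$. One can therefore take $a=1$ when $U$ is
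nondecreasing.

\subsection{Relation with the literature}

\subsubsection{De Philippis, M\'esz\'aros, Santambrogio, and Velichkov; Caillet}
These papers \cite{DMSV,Caillet} treat balanced transport on convex domains,
with strictly convex costs and radial integrands. Their proofs use second
derivatives of the potentials. Our positive results use first derivatives
only, but we do not treat domains with boundary.

\subsubsection{Di Marino, Murro, and Radici}
The idea of deducing \eqref{eq:five} from dual optimality and invariance is due
to \cite{DMR}. Theorems~\ref{thm:general} and~\ref{thm:monotone} keep that idea
and use new competitors: truncations of many translates, and resolvents of a
nonlinear diffusion. These remove the ridge structure, the evenness, and
finally the gradient structure required in \cite[Theorem 1.4]{DMR}. The same
authors indicate that \eqref{eq:five} should be obtained for the Schr\"odinger
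potentials. Theorem~\ref{thm:entropic} confirms this and identifies the
remainder. Its proof writes a marginal score as a conditional expectation, as
in Blachman \cite{Blachman}.

\section{Discussion and conclusion}

The five gradients inequality follows from three properties of a convex dual
problem: submodularity, conservation of mass, and invariance. This explains
both corrections. The entropic dual is invariant when it is written against
Lebesgue measure, so the inequality belongs to the Schr\"odinger potentials.
The Hellinger--Kantorovich dual is submodular and invariant, but it does not
conserve mass. The weights in \eqref{eq:weighted} compensate for this, and they
can be absorbed into the integrand exactly when it is homogeneous of degree
two.

We have not shown that Theorem~\ref{thm:general} extends to all monotone fields
for an arbitrary admissible $K$. Nor have we addressed the question of
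\cite[Remark 1.2]{DMR} on Riemannian manifolds without a group structure.

\begin{thebibliography}{99}

\bibitem{Blachman} N.~M. Blachman, \emph{The convolution inequality for entropy
powers}, IEEE Trans. Inform. Theory 11 (1965), 267--271.

\bibitem{Brezis} H. Brezis, \emph{Op\'erateurs maximaux monotones et
semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{Caillet} T. Caillet, \emph{The five gradients inequality for non
quadratic costs}, C. R. Math. 361 (2023); arXiv:2210.06809.

\bibitem{CG} F. Cipriani and G. Grillo, \emph{Nonlinear Markov semigroups,
nonlinear Dirichlet forms and applications to minimal surfaces}, J. Reine
Angew. Math. 562 (2003), 201--235.

\bibitem{DMSV} G. De Philippis, A.~R. M\'esz\'aros, F. Santambrogio, and
B. Velichkov, \emph{BV estimates in optimal transportation and applications},
Arch. Ration. Mech. Anal. 219 (2016), 829--860.

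\bibitem{DMR} S. Di Marino, S. Murro, and E. Radici, \emph{The five gradients
inequality on differentiable manifolds}, J. Math. Pures Appl. 187 (2024);
arXiv:2307.11451.

\bibitem{DNS} J. Dolbeault, B. Nazaret, and G. Savar\'e, \emph{A new class of
transport distances between measures}, Calc. Var. Partial Differential
Equations 34 (2009), 193--231.

\bibitem{GHS} A. Galichon, Y.-W. Hsieh, and M. Sylvestre, \emph{Monotone
comparative statics under dual submodularity, with an application to aggregate
deferred acceptance}, arXiv preprint, 2023, revised 2026.

\bibitem{JKT} M. Jacobs, I. Kim, and J. Tong, \emph{The $L^1$-contraction
principle in optimal transport}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 23 (2022).

\bibitem{KC} A.~S. Kelso and V.~P. Crawford, \emph{Job matching, coalition
formation, and gross substitutes}, Econometrica 50 (1982), 1483--1504.

\bibitem{LS} F. L\'eger and M. Sylvestre, \emph{A comparison principle for
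variational problems: with an application to optimal transport}, arXiv
preprint, 2025.

\bibitem{LMS} M. Liero, A. Mielke, and G. Savar\'e, \emph{Optimal
entropy-transport problems and a new Hellinger--Kantorovich distance between
positive measures}, Invent. Math. 211 (2018), 969--1117.

\bibitem{Murota} K. Murota, \emph{Discrete Convex Analysis}, SIAM, 2003.

\bibitem{Rock} R.~T. Rockafellar, \emph{Convex Analysis}, Princeton University
Press, 1970.

\end{thebibliography}

\appendix

\section{Proofs of the general inequalities}\label{app:theory}

\subsection{Simultaneous truncation}

\begin{proof}[Proof of Lemma~\ref{lem:truncation}]
The identity $\sum_i(f_i-\theta)^+=\max_S\sum_{i\in S}(f_i-\theta)$ gives
\[
\theta=\max_{\varnothing\ne S\subseteq\{1,\dots,n\}}
\frac1{|S|}\Bigl(\sum_{i\in S}f_i-\delta\Bigr).
\]
The domain of $K$ is closed under convex combinations, addition of constants,
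and maxima. Hence $\theta\in C_b(\Omega)$ and $K(\theta)<\infty$. By
submodularity,
\[
\sum_iK(f_i\wedge\theta)+\sum_iK(f_i\vee\theta)\le\sum_iK(f_i)+nK(\theta).
\]
The average of the functions $f_i\vee\theta$ is $\theta+\delta/n$. Convexity
and invariance under constants give $\sum_iK(f_i\vee\theta)\ge nK(\theta)$,
which proves the first claim. The second follows by summing the subgradient
inequalities
\[
K(f_i\wedge\theta)\ge K(f_i)-\int(f_i-\theta)^+m_i .\qedhere
\]
\end{proof}

\subsection{Convex integrands}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Testing $m\in\partial K(f)$ with $f+s$ gives $\int m=0$. Fix $\delta>0$ and
affine functions $\ell_i(z)=a_i\cdot z-b_i$, $i=1,\dots,n$. For $\xi\in\R^n$,
let $W(\xi)$ maximize $w\cdot\xi-\delta|w|^2/2$ over the unit simplex. The map
$W$ is continuous, and $W_i(\xi)=(\xi_i-\tau)^+/\delta$, where $\tau$ is
determined by $\sum_iW_i(\xi)=1$.

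For $t>0$, put $f_i=f(e^{ta_i}\cdot)-tb_i$ and $m_i=m(e^{ta_i}\cdot)$. The
invariance of $K$ and of Haar measure gives $m_i\in\partial K(f_i)$. Apply
Lemma~\ref{lem:truncation} with $t\delta$ in place of $\delta$. Setting
$\xi^t_i=(f_i-f)/t$, we have $(f_i-\theta)^+=t\delta\,W_i(\xi^t)$. Since
$\sum_iW_i=1$ and $\int m=0$, the lemma yields
\[
\sum_i\int W_i(\xi^t)\,\frac{m_i-m}{t}\ge0 .
\]

A difference quotient along $x\mapsto e^{ta}x$ is an average of translates of
the derivative in the direction $a$. Therefore
$(m_i-m)/t\to a_i\cdot\nabla m$ in $L^1$, and $\xi_i^t\to\ell_i(\nabla f)$ in
$L^1_{\rm loc}$. As $W$ is bounded and continuous, the limit $t\downarrow0$
gives
\begin{equation}\label{eq:polyhedral}
\int\nabla\widetilde G(\nabla f)\cdot\nabla m\ge0,\qquad
\widetilde G(z)=\max_w\Bigl\{\sum_iw_i\ell_i(z)-\frac\delta2|w|^2\Bigr\}.
\end{equation}
Here we used $\nabla\widetilde G(z)=\sum_iW_i(\ell(z))a_i$.

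Let $R=\|\nabla f\|_\infty$. Choose the $\ell_i$ to be the tangent planes of
$G$ at finer and finer nets of the ball $B_{R+1}$, and let $\delta\downarrow0$.
The convex functions $\widetilde G$ converge to $G$ on $B_{R+1}$. Their
gradients then converge uniformly on $\overline B_R$
\cite[Theorem 25.7]{Rock}, and \eqref{eq:polyhedral} passes to the limit.
\end{proof}

\subsection{Monotone fields}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}(1)]
\emph{Reductions.} Since $\int\nabla\mu=\int\nabla\nu=0$, we may assume
$A(0)=0$. A continuous monotone map on $\R^k$ is maximal monotone. Its Yosida
approximations $A\circ(\mathrm{id}+\eta A)^{-1}$ are monotone and Lipschitz
\cite{Brezis}, and they converge to $A$ locally uniformly as $\eta\downarrow0$.
After adding $\eta\,\mathrm{id}$, we may thus assume that $A$ is Lipschitz and
$\eta$-monotone for some $\eta>0$.

Put $\chi=-\psi$. Choose a smooth compactly supported $\zeta$ with values in
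$[0,1]$ that equals one near the supports of $\mu$ and $\nu$. Replace $\varphi$
by $\zeta\varphi+(1-\zeta)\inf\varphi$, and $\chi$ by
$\zeta\chi+(1-\zeta)\sup\chi$. This preserves \eqref{eq:constraint} and changes
nothing near the supports. Both functions are now constant outside a compact
set.

\emph{The resolvent.} Let $f=\alpha+f_0$, where $\alpha\in\R$ and $f_0\in\Lip$
has compact support. For $t>0$, the Browder--Minty theorem gives a unique
$J_tf\in\alpha+W^{1,2}$ such that
\begin{equation}\label{eq:resolvent}
\int(J_tf-f)\,\xi+t\int A(\nabla J_tf)\cdot\nabla\xi=0
\qquad\text{for all }\xi\in W^{1,2}.
\end{equation}
By uniqueness, $J_t$ commutes with addition of constants. It also commutes with
right translations, because these commute with $\nabla$ and multiply Haar
measure by a constant.

The map $J_t$ preserves order. Indeed, let $f\le f'$ and
$\xi=(J_tf-J_tf')^+$. Then $\xi\in W^{1,2}$, since either $\GG$ is compact or
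the constants satisfy $\alpha\le\alpha'$. Subtracting the two equations and
using monotonicity gives $\int\xi^2\le0$. In particular, $J_tf$ is bounded.

Testing \eqref{eq:resolvent} with $w_t=J_tf-f$ gives
\[
\frac1t\|w_t\|_2^2+\eta\|\nabla w_t\|_2^2\le-\int A(\nabla f)\cdot\nabla w_t .
\]
Thus $\nabla w_t$ is bounded in $L^2$, and $w_t\to0$ in $L^2$ as $t\downarrow0$.
It follows that $\nabla w_t\to0$ weakly, so the right side tends to zero.
Consequently,
\begin{equation}\label{eq:strong}
A(\nabla J_tf)\to A(\nabla f)\qquad\text{in }L^2 .
\end{equation}

\emph{Preservation of the constraint.} Fix $z$ with $h(z)<\infty$. By
\eqref{eq:constraint}, $\varphi(\cdot\,z)\le\chi+h(z)$. Hence
\[
J_t\varphi(yz)\le J_t\chi(y)+h(z)\qquad\text{for almost every }y.
\]
For a smooth compactly supported probability density $\omega$ on $\GG$, write
$f^\omega(x)=\int\omega(g)f(gx)\,dg$. Then
$(J_t\varphi)^\omega(x)-(J_t\chi)^\omega(y)\le h(y^{-1}x)$ for \emph{all}
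$x,y$. The right side equals $\varphi(x)-\chi(y)$ $\gamma$-almost everywhere.
Integrate against $\gamma$ and let $\omega$ concentrate at the identity. The
mollified functions converge boundedly and in $L^1_{\rm loc}$, so
\[
\int(J_t\varphi-\varphi)\mu-\int(J_t\chi-\chi)\nu\le0 .
\]
Using \eqref{eq:resolvent} with $\xi=\mu$ and $\xi=\nu$, we obtain
\begin{equation}\label{eq:last}
\int A(\nabla J_t\varphi)\cdot\nabla\mu-\int A(\nabla J_t\chi)\cdot\nabla\nu\ge0 .
\end{equation}
The claim follows from \eqref{eq:strong}.

If $\GG$ is abelian, apply $J_t$ to
$f(e^a\cdot)\le f+|a|\,\|\nabla f\|_\infty$. This gives
$\|\nabla J_tf\|_\infty\le\|\nabla f\|_\infty$. By mollification,
\eqref{eq:resolvent} then holds for compactly supported $\xi\in W^{1,1}$. The
convergence in \eqref{eq:strong} is bounded, so \eqref{eq:last} passes to the
limit for $\mu,\nu\in W^{1,1}$.
\end{proof}

The next proof, and those of Appendix~\ref{app:applications}, use the following
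observation. Let $h\ge0$, and let $\varphi,\psi$ be smooth and satisfy
\eqref{eq:constraint} on the product of two open sets that contain the compact
supports of $\mu$ and $\nu$. Take cutoffs $\zeta,\zeta'$ supported in these
sets and equal to one near the supports. For large $M$, the functions
$\zeta\varphi-(1-\zeta)M$ and $\zeta'\psi-(1-\zeta')M$ belong to $\Lip$ and
satisfy \eqref{eq:constraint} everywhere. It is therefore enough to construct
potentials locally.

\begin{proof}[Proof of Theorem~\ref{thm:monotone}(2)]
Fix $b\in\R^k$ and a unit vector $e$. Put
\[
\varphi(x)=b\cdot x-\tfrac12(e\cdot x)^2,\qquad T(x)=x-\nabla\varphi(x),\qquad
\psi(Tx)=\tfrac12|x-Tx|^2-\varphi(x).
\]
The convex function $x'\mapsto|x'-Tx|^2/2-\varphi(x')$ is minimized at $x$.
Hence $\varphi,\psi$ are potentials for $\mu$ and $\nu=T_\#\mu$, for every
smooth compactly supported $\mu$. We have $-\nabla\psi(Tx)=\nabla\varphi(x)$
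and $(DT)^{-1}=\mathrm{Id}-\frac12e\otimes e$. A change of variables gives
\[
0\le\F_A(\nabla\varphi,\nabla\psi)
=\frac12\int e\cdot A\bigl(b-(e\cdot x)e\bigr)\,\partial_e\mu(x)\,dx .
\]
Since $\mu$ is arbitrary, $s\mapsto e\cdot A(b+se)$ is nondecreasing. This
holds for all $b$ and $e$, so $A$ is monotone.
\end{proof}

\section{Proofs of the entropic and unbalanced results}\label{app:applications}

\subsection{The entropic inequality}

\begin{proof}[Proof of Theorem~\ref{thm:entropic}]
By \eqref{eq:system}, the density
\[
\pi(x,y)=e^{(\varphi(x)+\psi(y)-h(x-y))/\varepsilon}\mu(x)\nu(y)
\]
has marginals $\mu$ and $\nu$. Write $\E$ for expectation under $\pi$. The
product rule gives
\[
\varepsilon\nabla_x\pi=(p(x)-\nabla h(x-y))\,\pi,\qquad
\varepsilon\nabla_y\pi=(q(y)+\nabla h(x-y))\,\pi .
\]
Since $p\in L^2(\mu)$ and $q\in L^2(\nu)$, we have $\pi\in W^{1,1}(\R^{2d})$.
Add the two identities and integrate in one variable. This yields
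\begin{equation}\label{eq:score}
\E[p+q\mid x]=\varepsilon\frac{\nabla\mu}{\mu}(x),\qquad
\E[p+q\mid y]=\varepsilon\frac{\nabla\nu}{\nu}(y).
\end{equation}
Therefore
\begin{equation}\label{eq:identity}
\varepsilon\,\F_A(p,q)=\E\bigl[(A(p)-A(-q))\cdot(p+q)\bigr]\ge\lambda\,\E|p+q|^2 .
\end{equation}
By \eqref{eq:score} and Jensen's inequality,
$\E|p+q|^2\ge\varepsilon^2\max\{I(\mu),I(\nu)\}$. This proves
\eqref{eq:entropic}. Inequality \eqref{eq:entropic2} follows from
$|A(p)-A(\nabla\varphi)|\le\Lambda\varepsilon|\nabla\mu|/\mu$ and the same
bound for $\nu$.

For the example, take the probability density
\[
\pi(x,y)=C\exp\Bigl(-\frac{|x|^2+|y|^2}{2}-\frac{|x-y|}{\varepsilon}\Bigr),
\]
and let $\mu_\varepsilon$ be its common marginal. Its score is
$-\E[x+y\mid x]$, so its Fisher information is finite. The functions
$\varphi=\psi=\varepsilon\log(\sqrt C\,e^{-|x|^2/2}/\mu_\varepsilon)$ solve
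\eqref{eq:system}, with $p=-\varepsilon x$ and $q=-\varepsilon y$. The vector
$x+y$ is a centered Gaussian with covariance $2\,\mathrm{Id}$, so
\eqref{eq:identity} gives $\F_{\mathrm{id}}(p,q)=2d\varepsilon$. By
\eqref{eq:entropic}, $I(\mu_\varepsilon)\le2d$. On the other hand,
\[
\E|x|^2=\tfrac14\bigl(2d+\E|x-y|^2\bigr)\to d/2 ,
\]
and the Cram\'er--Rao inequality gives $I(\mu_\varepsilon)\ge d^2/\E|x|^2$.
Hence $I(\mu_\varepsilon)\to2d$.
\end{proof}

\subsection{The weighted inequality and total variation}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Apply Theorem~\ref{thm:monotone}(1) to $e^{-\varphi}\mu$ and $e^{-\psi}\nu$,
which belong to $W^{1,1}$. Expanding
$\nabla(e^{-\varphi}\mu)=(1-u)(\nabla\mu-\mu\nabla\varphi)$, and likewise for
$\nu$, gives the first inequality. The second holds because $A(z)\cdot z\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tv}]
Let $A_n$ be the gradients of Moreau envelopes converging to $\|\cdot\|$. They
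are odd and monotone, and they satisfy
\[
|A_n(z)\cdot z'|\le\|z'\|,\qquad A_n(z)\cdot z\to\|z\| .
\]
If $\nabla\mu=-\kappa\nabla\varphi$, then
$A_n(\nabla\varphi)\cdot\nabla\mu\to-\|\nabla\mu\|$ in $L^1$. The same holds
with $p$ in place of $\nabla\varphi$. This proves (1), and in case (2) it gives
\[
\int(1-u)\|\nabla\mu\|\le\int(1-v)\|\nabla\nu\| .
\]
We have $(1-u(x))(1-v(y))\le1$ $\gamma$-almost everywhere, so $1-v\le1/a$
$\nu$-almost everywhere. The gradient of a density vanishes almost everywhere
on its zero set, and (2) follows.
\end{proof}

\subsection{Characterization of the integrands}

We first construct regular optimal pairs. The cost $c$ is smooth on
$B_{\pi/2}$, it satisfies $D^2c\ge2\,\mathrm{Id}$, and $\nabla c$ is a
diffeomorphism onto $\R^d$. Let $\varphi$ be smooth on $\R^d$ with
$D^2\varphi<2\,\mathrm{Id}$, and put
\[
T(x)=x-(\nabla c)^{-1}(\nabla\varphi(x)).
\]
The strictly convex function $x'\mapsto c(x'-Tx)-\varphi(x')$ has its unique
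minimum at $x$, so $T$ is injective. Also $DT=(D^2c)^{-1}(D^2c-D^2\varphi)$ is
invertible. Thus
\[
\psi(Tx)=c(x-Tx)-\varphi(x)
\]
defines a smooth function on the open set $T(\R^d)$. It satisfies
\eqref{eq:constraint} and $\nabla\psi(Tx)=-\nabla\varphi(x)$. For any smooth
compactly supported $\rho\ge0$, we obtain, after cutting off, a regular optimal
pair for
\begin{equation}\label{eq:family}
\mu=e^{\varphi}\rho,\qquad\nu=e^{\psi}\,T_\#\rho .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:classification}(2)]
Suppose that the inequality holds, and take $\varphi=|x|^2/2+s$ in
\eqref{eq:family}. Then $\mu=e^s\mu_0$ and $\nu=e^{-s}\nu_0$, where $\mu_0$,
$\nu_0$, and the gradients of the potentials do not depend on $s$. Dividing the
inequality by $e^s$ and letting $s\to\infty$ gives
$\int\nabla G\cdot\nabla\mu_0\ge0$. Since $\mu_0\ge0$ is an arbitrary test
function, $\Delta G\le0$. By convexity $G$ is affine, and hence zero. The
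converse is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}(1)]
If $G$ is homogeneous of degree two, then
$\nabla G(\nabla u)=(1-u)\nabla G(\nabla\varphi)$, and likewise for $v$. The
inequality follows from Theorem~\ref{thm:weighted}.

Conversely, suppose that the inequality holds. Write $G_r(z)=G(rz)/r^2$.

\emph{A blow-up of $G$ at the origin.} Let
$N(\eta)=\max\{1,\sup_{B_1}G_\eta\}$. There is a sequence $\eta_n\downarrow0$
with $N(2\eta_n)\le2N(\eta_n)$. Otherwise $N$ would tend to zero along a dyadic
sequence, although $N\ge1$. The convex functions $G_{\eta_n}/N(\eta_n)$ take
values in $[0,8]$ on the open ball $B_2$. Along a subsequence, they converge
locally uniformly on $B_2$ to an even convex function $H$ with $H(0)=0$. Their
gradients converge almost everywhere and locally boundedly. We may also assume
that $1/N(\eta_n)\to\sigma\in[0,1]$. If $\sigma=0$, then $\sup_{B_1}H=1$.

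\emph{Comparison of two scales.} Fix $r>0$ and a symmetric positive definite
matrix $S$. Let $\Phi(x)=\pm\frac12x\cdot Sx$, and let $\rho\ge0$ be smooth
with compact support in $S^{-1}B_2$. In \eqref{eq:family}, take
\[
\varphi=\delta\Phi-\log(r/\delta),\qquad\delta=\sqrt{r\eta_n},
\]
with $n$ large. As $n\to\infty$, the map $T$ converges to the identity smoothly
on compact sets. We can write
\[
e^{-\psi(Tx)}=\frac\delta r\,k_n(x),\qquad
\mu=\frac\delta r\,e^{\delta\Phi}\rho,\qquad
\nu=\frac r\delta\,\nu_n,
\]
where $k_n\to1$ and $\nu_n\to\rho$ smoothly on compact sets. Moreover,
\[
\nabla u=re^{-\delta\Phi}\nabla\Phi,\qquad
\nabla v(Tx)=-\eta_nk_n(x)\nabla\Phi(x).
\]
Dividing $\F_{\nabla G}(\nabla u,\nabla v)\ge0$ by $\delta$ gives
\[
\int\nabla G_r(e^{-\delta\Phi}\nabla\Phi)\cdot\nabla(e^{\delta\Phi}\rho)
-\int\nabla G_{\eta_n}(k_n\nabla\Phi)\cdot\nabla\nu_n(Tx)\det DT\,dx\ge0 .
\]
Now divide by $N(\eta_n)$. The maps $k_n\nabla\Phi$ converge in $C^1$, on
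compact sets, to the invertible linear map $\pm S$. After a change of
variables, we can therefore pass to the limit and obtain
\[
\int\nabla(\sigma G_r-H)(\pm Sx)\cdot\nabla\rho(x)\,dx\ge0 .
\]

\emph{Conclusion.} The field $\nabla(\sigma G_r-H)$ is odd and both signs are
allowed, so the last integral vanishes. As $\rho$ is arbitrary,
\[
\operatorname{tr}\bigl(S\,D^2(\sigma G_r-H)\bigr)=0
\]
in the sense of distributions on $B_2$. As $S$ is arbitrary, $\sigma G_r-H$ is
affine on $B_2$. It is even and vanishes at the origin, so $\sigma G_r=H$
there. The case $\sigma=0$ is excluded, because it would give both $H=0$ and
$\sup_{B_1}H=1$. Hence $G_r=H/\sigma$ on $B_2$ for every $r>0$. The right side
does not depend on $r$, so $G$ is homogeneous of degree two.
\end{proof}

\end{document}
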